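\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ds}{\mathcal D^{single}}
\newcommand{\ph}{\varphi}
\newcommand{\ty}[3]{#1{:}(#2,#3)}

\title{\bf Efficiency versus incentives in combinatorial auctions\\ with income effects and unrestricted payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malik and Mishra showed that, with at least three agents and two objects, no combinatorial auction for single-minded agents with income effects is Pareto efficient, dominant strategy incentive compatible (DSIC), individually rational, and free of subsidies. We determine exactly when the last two requirements are needed. On the domain of all dichotomous preferences they are never needed: efficiency and DSIC are already incompatible. The same holds on the single-minded domain, with one exception. For three agents and two objects we construct an efficient, DSIC, individually rational mechanism, and we show that every efficient DSIC mechanism must sometimes subsidize an agent. On the domain of all classical preferences, efficiency and DSIC are incompatible as soon as there are two agents and two objects.
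\end{abstract}

\section{Introduction}

With quasilinear preferences, many auctions are Pareto efficient and dominant strategy incentive compatible (DSIC). One can start from the VCG mechanism \citep{Vickrey,Clarke,Groves} and add to each agent's payment any function of the other agents' reports. Individual rationality (IR) and no subsidy serve only to select one member of this family.

When bidders have income effects, several papers show that no mechanism has all four properties. Their proofs use the restrictions on payments to fix what a loser pays. This leaves open whether efficiency and incentives are themselves in conflict. With income effects the question has real content, because a lump-sum payment changes what an agent is willing to pay. A designer who may tax or compensate losers can use this freedom to influence which allocation is efficient. We therefore ask:
\begin{quote}
\emph{If payments are unrestricted, is there a Pareto efficient and DSIC combinatorial auction for agents with income effects?}
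\end{quote}

\subsection{Dichotomous preferences}

We study the question in the model of \citet{MM}. An agent with a \emph{dichotomous} preference only cares about her payment and about whether her bundle is acceptable. She is \emph{single-minded} if the acceptable bundles are the supersets of one bundle. These preferences are close to those of a single object auction, where a generalized Vickrey auction has all four properties, so an impossibility for them extends to many richer models.

Let $n$ be the number of agents and $m$ the number of objects. Theorem 1 of \citet{MM} states that if $n\ge3$, $m\ge2$, and the domain contains all single-minded preferences, then no mechanism is Pareto efficient, DSIC, IR, and satisfies no subsidy.

\subsection{Summary and intuition of results}

We show that IR can always be deleted from this theorem. No subsidy can be deleted as well, unless $(n,m)=(3,2)$. That exception is real: we construct an efficient, DSIC and IR mechanism for three single-minded agents and two objects. The exception disappears when the domain contains all dichotomous preferences. On the domain of all classical preferences, the impossibility also covers two agents.

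The idea is as follows. In a DSIC mechanism, what an agent pays when she loses depends only on the other agents' reports. We call this amount her \emph{base}. Suppose two agents want different objects and a third wants both. Efficiency then forces the base of one of the first two to respond to the value of the other, even when that other agent is losing. Such a response has a price. An agent's base determines the wealth level at which her willingness to pay is measured. If one agent's base responds to a second agent's willingness to pay, then the second agent must be measured at the same wealth level whichever bundle the first one asks for. With three agents and two objects these requirements can be reconciled. With a third object they lead to a parity contradiction, and with a fourth agent to a counting contradiction.

\section{Preliminaries}

The set of agents is $N=\{1,\dots,n\}$ and the set of objects is $M$, with $|M|=m$. A \emph{bundle} is a subset of $M$. We write $a$, $b$, $ab$ for $\{a\}$, $\{b\}$, $\{a,b\}$.

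\subsection{Classical preferences}

An \emph{outcome} for an agent is a pair $(A,t)$ of a bundle and a payment $t\in\mathbb R$. A complete and transitive preference over outcomes is \textbf{classical} if it is continuous, strictly decreasing in the payment, weakly increasing in the bundle, and such that for every outcome $(A,t)$ and bundle $A'$ some outcome $(A',t')$ is indifferent to $(A,t)$.

\subsection{Domains and mechanisms}

A \emph{domain} $\cT$ is a set of classical preferences. A (deterministic) \emph{mechanism} on $\cT$ assigns to each profile in $\cT^n$ an outcome for every agent, with pairwise disjoint bundles. It is
\begin{itemize}
\item \textbf{DSIC} if no agent ever gains by misreporting her preference;
\item \textbf{Pareto efficient} if at no profile can one find outcomes, with disjoint bundles, that weakly improve every agent and weakly raise the total payment, with at least one of these comparisons strict;
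\item \textbf{IR} if every agent always finds her outcome at least as good as $(\emptyset,0)$.
\end{itemize}
It satisfies \textbf{no subsidy} if all payments are non-negative.

\subsection{Dichotomous preferences}

A \emph{family} is a non-empty collection $\cS$ of non-empty bundles that is closed under taking supersets. A \emph{curve} is an increasing bijection $\ph:\mathbb R\to\mathbb R$ with $\ph(t)>t$ for all $t$. The \textbf{dichotomous} preference $(\cS,\ph)$ is represented by the utility $-\ph^{-1}(t)$ at $(A,t)$ if $A\in\cS$, and $-t$ otherwise. Thus $\ph(t)-t$ is the willingness to pay for an acceptable bundle at payment level $t$. The preference is quasilinear with value $v$ if $\ph(t)=t+v$, and we then write it as $(\cS,v)$.

The preference is \textbf{single-minded} if $\cS$ consists of the supersets of one bundle, in which case we identify $\cS$ with that bundle. Let $\cD$ and $\Ds$ be the sets of all dichotomous and all single-minded preferences.

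An agent \emph{wins} if she receives an acceptable bundle and \emph{loses} otherwise. A set of agents is \emph{feasible} if they can all win at once. If agent $i$ pays $p_i$, her \emph{realized value} is $p_i-\ph_i^{-1}(p_i)$ if she wins and $\ph_i(p_i)-p_i$ if she loses. The following test for efficiency is standard.

\begin{lemma}\label{l:eff}
At a dichotomous profile, an outcome profile is Pareto efficient if and only if its set of winners maximizes the sum of realized values over all feasible sets.
\end{lemma}
\begin{proof}
Let $x_i$ be $i$'s realized value, and let her outcome be indifferent to $(\emptyset,r_i)$. She is at least as well off as before exactly when she loses and pays at most $r_i$, or wins and pays at most $r_i+x_i$. So the largest revenue from a weak improvement with winner set $W$ is $\sum_{i\in N}r_i+\sum_{i\in W}x_i$, and a strict improvement for anyone yields less.
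\end{proof}

\subsection{A motivating example}

Take the profile used by \citet{MM}. Agent 1 has the preference $(ab,3.9)$. Agents 2 and 3 want $a$ and $b$ respectively. Their curve is $2+4t$ for $t\ge-\frac12$ and $t+\frac12$ otherwise. Malik and Mishra show that the four properties force agents 2 and 3 to win and pay $1.9$ each. Their realized values then sum to $3.85<3.9$, which is inefficient.

Now allow subsidies. Let agent 1 win and pay $2$, let agent 3 pay nothing, and let agent 2 receive $1.9$. The realized values of agents 1, 2, 3 are $3.9$, $0.5$, $2$, so this outcome is efficient. It comes from a rule that works for all curves: agent 1 wins when
\[
\ph_1\bigl(\ph_2^{-1}(0)\bigr)>\ph_3(0),
\]
and agents 2 and 3 win otherwise. With suitable payments this rule is efficient, DSIC and IR (Case 4 in Section \ref{s:exist}). An argument that holds these three bundles fixed therefore cannot dispense with no subsidy. Our proofs rely on the bundles being private information.

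\section{The results}

All remaining proofs are in the appendix.

\subsection{An impossibility result}

\begin{theorem}[Impossibility]\label{t:main}
Let $n\ge3$ and $m\ge2$. There is no Pareto efficient and DSIC mechanism on $\cT$ in either of the following cases:
\begin{enumerate}
\item[(a)] $\cT\supseteq\Ds$ and $(n,m)\ne(3,2)$;
\item[(b)] $\cT\supseteq\cD$.
\end{enumerate}
\end{theorem}

The theorem assumes nothing about participation, the sign of payments, the seller's budget, anonymity, or continuity of the mechanism. Its proof uses only piecewise linear curves.

\subsection{Three agents, two objects, and possibility}

The case left out of part (a) behaves differently.

\begin{theorem}[The exceptional case]\label{t:32}
Let $n=3$, $m=2$ and $\cT=\Ds$.
\begin{enumerate}
\item[(a)] There is a Pareto efficient, DSIC and IR mechanism.
\item[(b)] No Pareto efficient and DSIC mechanism satisfies no subsidy.
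\end{enumerate}
\end{theorem}

The mechanism is given by Table \ref{tab}. Write
\[
e_j=\ph_j(0),\qquad z_j=\ph_j^{-1}(0),\qquad \pi_{jk}=\ph_j^{-1}(e_k).
\]
Each agent faces a menu determined by the other two agents $j$ and $k$. She either takes nothing and pays the base, or takes her bundle at the listed price. We prove that the three choices can always be made jointly feasible and efficient.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
bundles of $j,k$ & base & price of $a$ & price of $b$ & price of $ab$\\ \hline\hline
$a,\ a$ & $0$ & $\max\{e_j,e_k\}$ & $0$ & $\max\{e_j,e_k\}$\\
$ab,\ ab$ & $0$ & $\max\{e_j,e_k\}$ & $\max\{e_j,e_k\}$ & $\max\{e_j,e_k\}$\\
$ab,\ a$ & $0$ & $\max\{e_j,e_k\}$ & $\max\{0,\ph_j(z_k)\}$ & $\max\{e_j,e_k\}$\\
$ab,\ b$ & $\min\{0,\pi_{jk}\}$ & $0$ & $e_k$ & $e_k$\\
$b,\ b$ \ $(e_j\ge e_k)$ & $\pi_{jk}$ & $\pi_{jk}$ & $e_k$ & $e_k$\\
$a,\ b$ & $z_j$ & $0$ & $\ph_k(z_j)$ & $e_k$\\ \hline
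\end{tabular}
\caption{An efficient, DSIC and IR mechanism for $n=3$, $m=2$.}\label{tab}
\end{table}

\subsection{Tightness of results}

The generalized VCG mechanism has all four properties when $m=1$ \citep{SS}. It also has them on $\cD$ when $n=2$ \citep[Proposition 1]{MM}. Together with Theorems \ref{t:main} and \ref{t:32}, this settles every case.

\begin{cor}
Let $n\ge2$. A Pareto efficient and DSIC mechanism exists on $\cD$ if and only if $n=2$ or $m=1$. One exists on $\Ds$ if and only if $n=2$, or $m=1$, or $(n,m)=(3,2)$. Both statements remain true if IR is also required. If no subsidy is required, with or without IR, the condition on both domains is $n=2$ or $m=1$.
\end{cor}

The possibility for two agents does not extend to all classical preferences.

\begin{theorem}[Classical domain]\label{t:cl}
Let $n\ge2$ and $m\ge2$. There is no Pareto efficient and DSIC mechanism on the domain of all classical preferences.
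\end{theorem}

\section{Related literature}

The closest work is \citet{MM}, whose model and example we use and whose impossibility theorem we strengthen. They also show that the generalized VCG mechanism has all four properties on dichotomous domains with positive income effect. For unit-demand agents, the minimum price Walrasian mechanism has the four properties \citep{DG} and is characterized by them \citep{MS}.

For multi-demand agents, impossibility theorems are proved by \citet{KS}, \citet{Baisa} and \citet{SKS}. They assume IR together with a restriction on subsidies or on the seller's budget. They apply to domains different from ours, so our results do not subsume them. \citet{Kaz} studies efficiency and incentives under essentially quasilinear preferences, and \citet{ShS} weaken efficiency. We know of no earlier impossibility theorem for private-value auctions with classical preferences that assumes only efficiency and DSIC.

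In social choice with money, \citet{MMP} obtain a dictatorship theorem without IR or no subsidy. Their agents have unrestricted valuations over common alternatives. Their theorem does not cover auctions, where an agent cares only about her own bundle. \citet{HS} extend the pivotal mechanism for public goods beyond quasilinearity.

Two of our tools are familiar. Realized values are Hicksian valuations in the sense of \citet{BJKT}. Lemma \ref{l:menu} is a form of the taxation principle; see \citet{KMS}. The plan of deriving inconsistent identities for the free terms of a Groves mechanism recalls the budget balance theorems of \citet{GL} and \citet{Walker}. Here the identities come from income effects rather than from a budget constraint.

\appendix
\section{Proofs}

Sections \ref{s:offers}--\ref{s:three} develop the tools, and the remaining sections prove the theorems. A mechanism on a larger domain restricts to $\Ds$ or $\cD$, so it is enough to consider these two domains in Theorem \ref{t:main}.

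Except in Section \ref{s:exist}, all curves are piecewise linear, with finitely many pieces and slope one outside a bounded interval. The \emph{values} of a curve are the numbers $\ph(t)-t$. They form a compact subset of $(0,\infty)$ that contains every realized value.

\subsection{Offers}\label{s:offers}

\begin{lemma}\label{l:menu}
Consider an efficient DSIC mechanism on $\Ds$ or $\cD$, with $n\ge2$. Fix $i$ and the reports of the others. There are a \emph{base} $h_i$ and, for each family $\cS$, a \emph{threshold} $\theta_i(\cS)\ge0$ with the following properties. With the report $(\cS,\ph)$, agent $i$ pays $h_i$ if she loses and $h_i+\theta_i(\cS)$ if she wins. She wins if $\ph(h_i)>h_i+\theta_i(\cS)$, and she loses if the reverse strict inequality holds. Moreover, $\cS\supseteq\cS'$ implies $\theta_i(\cS)\le\theta_i(\cS')$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:eff}, the report $(M,\varepsilon)$ loses for small $\varepsilon$. Let $h_i$ be its payment. Suppose another report loses and pays $t$. It does not receive $M$, so the incentive constraint of $(M,\varepsilon)$ gives $t\ge h_i$. Its own incentive constraint gives $t\le h_i$.

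By Lemma \ref{l:eff}, the report $(\cS,v)$ wins for large $v$. By DSIC, all winning reports with family $\cS$ pay the same amount. This amount is at least $h_i$, since otherwise $(M,\varepsilon)$ would deviate. The remaining claims hold because any type can imitate a losing report or a winning report.
\end{proof}

The point $(h_i,h_i+\theta_i(\cS))$ is $i$'s \emph{offer}. We write $h_i(\ty{j}{\cS}{y};\dots)$ for $i$'s base when the others report the listed quasilinear preferences. The base does not depend on $i$'s own family, and we use this throughout.

A \emph{system} is a rule that selects winners and payments, passes the test of Lemma \ref{l:eff}, and has bases and thresholds as in Lemma \ref{l:menu}, except possibly for its last claim. Everything up to the end of Section \ref{s:four} holds for systems.

\begin{lemma}\label{l:red}
In a system on the bundles $a,b,ab$, fix agent $k$ at $(b,t)$. Given a profile of the other agents, raise by $t$ the curve of each agent whose bundle contains $b$, run the system, and lower the thresholds of those agents by $t$. The result is a system for $N\setminus\{k\}$. The same holds with $a$ in place of $b$.
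\end{lemma}
\begin{proof}
A quasilinear agent whose bundle contains $b$ and whose value is below $t$ loses to $k$. So the new thresholds are non-negative. The realized values of the affected agents fall by $t$, and the others are unchanged. Take any feasible subset of $N\setminus\{k\}$, and add $k$ to it if $b$ is free. The old total of the resulting set is $t$ plus the new total of the subset. Hence the test of Lemma \ref{l:eff} is preserved.
\end{proof}

The \emph{gap} of a point $P=(P_1,P_2)$ is $P_2-P_1$. A curve passes \emph{above} $P$ if $\ph(P_1)>P_2$. Write $P\preceq P'$ if $P'$ is weakly northwest of $P$, that is, $P'_1\le P_1$ and $P'_2\ge P_2$. The following facts hold for points with positive gaps.
\begin{itemize}
\item[(G1)] Let $P\preceq P'$ and $P\ne P'$. An agent whose curve passes through $P'$ wins when offered $P$. An agent whose curve passes through $P$ loses when offered $P'$. In either case the curve can be chosen so that her realized value is arbitrarily close to $P_2-P'_1$.
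\item[(G2)] If $P\not\preceq P'$ and the gap of $P$ is at most that of $P'$, then one point is strictly northeast of the other. Any two points in this position lie on a curve whose values are between their gaps.
\item[(G3)] If $P\not\preceq P'$ and both gaps lie in an open interval $I$, then some curve with values in $I$ passes below $P$ and above $P'$.
\end{itemize}
For (G1), let the curve also pass through $(P'_1-\varepsilon,P_2)$ in the first case and $(P'_1,P_2-\varepsilon)$ in the second. This is unnecessary if $P_2=P'_2$ or $P_1=P'_1$, respectively. For (G2), interpolate linearly. For (G3), use a quasilinear curve if $P'$ has the smaller gap, and otherwise perturb the two points and use (G2).

\begin{lemma}\label{l:comp}
Fix all families and the curves of all agents other than $i$ and $j$. Let $\ph_j<\ph'_j$ pointwise, and let $i$'s corresponding offers $P,P'$ have gaps in an open interval $I\subseteq(0,\infty)$. If exactly one of $i,j$ wins whenever the values of $i$'s curve lie in $I$, then $P\preceq P'$. If instead both or neither win, then $P'\preceq P$. In both cases the two bases differ by at most the difference of the gaps.
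\end{lemma}
\begin{proof}
Otherwise (G3) gives a curve for $i$ against which $j$ wins with $\ph_j$ and loses with $\ph'_j$. This is impossible, because $j$ has the same offer in both cases.
\end{proof}

\subsection{Contests between two agents}

Fix the families of $i$ and $j$, and fix quasilinear preferences for everyone else. For $K\subseteq\{i,j\}$, let $W_K$ be the largest total value of a set of other agents that can win together with $K$. Put $W_K=-\infty$ if $K$ is infeasible. Let
\[
\theta^0=W_\emptyset-W_i,\qquad \theta^1=W_j-W_{ij},\qquad \tau=W_\emptyset-W_j .
\]
There are two kinds of \emph{contest}.
\begin{itemize}
\item If $\theta^0<\theta^1$, the agents are \emph{rivals}. Their intervals are $I=(\theta^0,\theta^1)$ and $J=(\tau,W_i-W_{ij})$. A \emph{tie} is a pair $(x,y)\in I\times J$ with $W_i+x=W_j+y$.
\item If $\theta^1<\theta^0$, they are \emph{allies}. Their intervals are $I=(\theta^1,\theta^0)$ and $J=(W_i-W_{ij},\tau)$. A \emph{tie} is a pair $(x,y)\in I\times J$ with $W_{ij}+x+y=W_\emptyset$.
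\end{itemize}
These notions are symmetric in $i$ and $j$, and the ties define a bijection between $I$ and $J$. Suppose $i$'s realized value is in $I$. By Lemma \ref{l:eff}, exactly one of two rivals then wins, while two allies both win or both lose.

Let $h_i(y)$ be $i$'s base when $j$ is quasilinear with value $y$, and define $h_j(x)$ likewise. At a tie $(x,y)$, efficiency shows that the offers are
\[
q_i=(h_i(y),h_i(y)+x),\qquad q_j=(h_j(x),h_j(x)+y).
\]
We call these the agents' \emph{points} at the tie. The set of an agent's points is her \emph{chain}.

\begin{lemma}\label{l:con}
In a contest, the following hold, and they also hold with $i$ and $j$ exchanged.
\begin{enumerate}
\item[(a)] As $x$ increases, $q_i$ moves weakly northwest. So $h_i$ is $1$-Lipschitz on $J$. It is non-increasing for rivals and non-decreasing for allies.
\item[(b)] If $j$'s curve passes through her point at a tie, then $i$'s offer is $i$'s point at that tie.
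\item[(c)] Along the ties, $h_i(y)-h_j(x)$ is constant for rivals, and $h_i(y)-h_j(x)-y$ is constant for allies.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{l:comp} to quasilinear curves of $j$.

(b) Let $\ph_j$ pass through $q_j$ at the tie $(x,y)$. By (a), it passes above $j$'s points at smaller $y$ and below those at larger $y$. This determines whether a quasilinear $i$ with value in $I\setminus\{x\}$ wins, and it shows that her threshold is $x$.

Take $y'>y$ in $J$ and put $\ph^+(t)=\max\{\ph_j(t),t+y\}+\varepsilon$. For small $\varepsilon$, this curve passes above $j$'s point at $y$ and below her point at $y'$. So $i$'s threshold against $\ph^+$ lies in $I$, within $y'-y$ of $x$. Use Lemma \ref{l:comp} to compare $\ph^+$ with $\ph_j$ and with $t\mapsto t+y$. The base against $\ph_j$ is then within $2(y'-y)$ of $h_i(y)$. Let $y'\downarrow y$.

(c) For rivals, take ties $(x,y)$ and $(x+d,y+d)$ with $d>0$. Put $\Delta_i=h_i(y)-h_i(y+d)$ and $\Delta_j=h_j(x)-h_j(x+d)$. Let $i$'s curve pass through her second point and $j$'s curve through her first. By (b), $i$ is offered her first point and $j$ her second. By (G1), $i$ wins, $j$ loses, and their realized values can be made arbitrarily close to $x+\Delta_i$ and $y+\Delta_j$. Efficiency gives $\Delta_i\ge\Delta_j$. By symmetry, equality holds.

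For allies, take ties $(x,y+d)$ and $(x+d,y)$. Put $\Delta_i=h_i(y+d)-h_i(y)$ and $\Delta_j=h_j(x+d)-h_j(x)$. If each curve passes through its owner's point with the larger gap, then each agent is offered her other point and both win. If each passes through the point with the smaller gap, both lose. In either case the realized values can be made arbitrarily close to $x+\Delta_i$ and $y+\Delta_j$. Efficiency gives $\Delta_i+\Delta_j\ge d$ in the first case and $\Delta_i+\Delta_j\le d$ in the second.
\end{proof}

Now vary $i$'s family, keeping $j$'s family and the other agents fixed. The function $h_i(y)$ and the number $\tau$ do not change, but $j$'s chain may. Call $h_i$ \emph{sensitive at} $\tau$ if it is non-constant on $(\tau-\varepsilon,\tau)$ for every $\varepsilon>0$.

\begin{lemma}\label{l:sens}
\begin{enumerate}
\item[(a)] Suppose two families of $i$ make the agents rivals with the same interval $J$, and $h_i$ is non-constant on $J$. Then the two chains of $j$ coincide.
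\item[(b)] Suppose one family of $i$ makes them allies, another makes them rivals, and $h_i$ is sensitive at $\tau$. Then $j$'s base has the same limit along her two chains as $y\to\tau$. Moreover, $h_i(\tau-)=h_i(\tau+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q,q'$ be points of $j$, on either chain, at values $y<y'$ with $h_i(y)\ne h_i(y')$. By Lemma \ref{l:con}(b), no curve passes through both. So (G2) gives $q\preceq q'$, and hence $|q_1-q'_1|\le y'-y$.

In (a), such $y,y'$ can be taken arbitrarily close to each other. By Lemma \ref{l:con}(c), the two chains differ by a constant shift, and this shift must therefore be zero. In (b), we can take such $y<\tau<y'$ arbitrarily close to $\tau$. So the chains have a common limit $Q$, whose gap is $\tau$.

It remains to prove continuity. Suppose $h_i(\tau-)\ne h_i(\tau+)$. Let $B$ be the lower end of $i$'s interval as an ally, so that the ties of the allies satisfy $x+y=B+\tau$. Choose $y=\tau-d$ and then $y'>\tau$ so that
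\[
|h_i(y')-h_i(y)|>d,\qquad y'-\tau<\Delta/4,\qquad\text{where }\Delta=h_i(\tau-)-h_i(y)>0 .
\]
Let $q$ be $j$'s point at $y$ as an ally, and $q'$ her point at $y'$ as a rival. Then $q\preceq Q\preceq q'$. Lemma \ref{l:con}(c) gives $q_2=Q_2-\Delta$, so $q_2-q'_1<\tau-3\Delta/4$. By (G1), give $j$ a curve through $q'$ whose realized value at the offer $q$ is below $\tau-\Delta/2$.

Give $i$ the family that makes her an ally. Her base is $h_i(y')$ by Lemma \ref{l:con}(b). Since $j$'s curve passes above her whole chain as an ally, a quasilinear $i$ wins with values just above $B$. By efficiency, she loses with values below $B$. So her threshold is $B$.

For $0<\varepsilon<\min\{d,\Delta/2\}$, one of the points
\[
(h_i(y),\,h_i(y)+B+d),\qquad (h_i(y')-\varepsilon,\,h_i(y')+B)
\]
is strictly northeast of the other. Give $i$ a curve through both. Then $j$ is offered $q$ and wins, and $i$ wins with realized value $B+\varepsilon$. The two realized values sum to less than $B+\tau$, which contradicts efficiency.
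\end{proof}

\subsection{Global and local agents}\label{s:three}

Consider a system with three agents. In a \emph{configuration} $(g{:}G,\ i{:}\cA,\ j{:}\cB)$, the \emph{local} agents $i$ and $j$ can win together, while the single-minded \emph{global} agent $g$ can win with neither. Any two of them are in a contest when the third is fixed: $g$ is a rival of each local agent, and the local agents are allies. Define
\begin{align*}
H(x,y)&=h_g(\ty{i}{\cA}{x};\ty{j}{\cB}{y}),\\
T_i(c,y)&=h_i(\ty{g}{G}{c};\ty{j}{\cB}{y})\quad(y<c),\\
T_j(c,x)&=h_j(\ty{g}{G}{c};\ty{i}{\cA}{x})\quad(x<c).
\end{align*}
We call $T_i$ and $T_j$ the \emph{local functions} of the configuration.

\begin{lemma}\label{l:llg}
Up to an additive constant in each function, one of the following holds.
\begin{enumerate}
\item[(I)] $H=0$, $T_i=\rho y$ and $T_j=(1-\rho)x$, for some $\rho\in[0,1]$.
\item[(II)] $H=f(x)$, $T_i=f(c-y)$ and $T_j=f(x)+x$, where $f$ is non-constant, non-increasing and $1$-Lipschitz.
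\item[(III)] Case (II) holds with the two local agents exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:con} to the three contests. There are continuous functions $\alpha,\beta$ with
\[
T_i(x+y,y)=H(x,y)+\alpha(y),\qquad T_j(x+y,x)=H(x,y)+\beta(x),
\]
and $\alpha(y)-\beta(x)-y$ depends only on $x+y$. Hence $\alpha(y+d)-\alpha(y)+\beta(x+d)-\beta(x)=d$ for all $x,y,d>0$. So $\alpha$ and $\beta$ are affine, with slopes $\rho$ and $1-\rho$.

If $H$ is constant we get (I), where $\rho\in[0,1]$ by Lemma \ref{l:con}(a). It now suffices to show that $\rho=0$ if $H$ depends on $x$. By symmetry, $\rho=1$ if $H$ depends on $y$, and so $H$ cannot depend on both.

Let $H(\cdot,y)$ be non-constant. This then holds for an open set of $y$. We first show that $\rho\ge0$. Choose $x$ with $H(x,y)$ in the interior of the range of $H(\cdot,y)$. Fix $y'>y$ close to $y$. For every small $\varepsilon>0$ there is $x'$ with $H(x',y')=H(x,y)+\varepsilon$. Give $g$ a curve that passes through her point at $(x,y)$ and above her point at $(x',y')$. It passes through her point at $(x'',y')$ for some $x''>x'$.

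By Lemma \ref{l:con}(b), $i$'s base is $H(x,y)+\alpha(y)$ when $j$ has value $y$, and $H(x'',y')+\alpha(y')$ when $j$ has value $y'$. The local agents always win or lose together, so by Lemma \ref{l:comp} the second base is at least the first. Since $H(x'',y')\le H(x',y')$, we get $\varepsilon+\rho(y'-y)\ge0$. Thus $\rho\ge0$.

Next, exchange the families of $g$ and $i$, and mark the resulting objects with tildes. With $j$ fixed at $(\cB,y)$ and $g$ having $G$, agents $g$ and $i$ are rivals whether $i$ has $\cA$ or $G$. In both cases $g$'s interval is $(y,\infty)$. Since $T_i(\cdot,y)$ is non-constant, Lemma \ref{l:sens}(a) gives $\tilde T_g(x+y,y)=H(x,y)$. So $\tilde T_g(\cdot,y)$ and $\tilde H(\cdot,y)$ are non-constant too, and symmetrically $T_i(x+y,y)=\tilde H(x,y)$. Therefore $\alpha=-\tilde\alpha$ on an open set, and $\rho=-\tilde\rho$. Both slopes are non-negative, so $\rho=0$.
\end{proof}

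Thus every local function $T(c,v)$ has one of two forms: $f(c-v)$ with $f$ non-increasing and non-constant, or $\chi(v)$ with $\chi$ non-decreasing. Extend $T$ continuously to $0\le v\le c$. In both forms,
\begin{equation}\label{e:mono}
T(c,0)\text{ is non-increasing in $c$, and }T(c,c)\text{ is non-decreasing in }c .
\end{equation}
Call $c$ a \emph{sensitive point} of $T$ if $T(c,\cdot)$ is sensitive at $c$. If $T$ is not constant near the origin, its sensitive points accumulate at $0$. Indeed, in the first form every $c$ is then a sensitive point. In the second form, so is the first point at which $\chi$ attains any given level above $\chi(0)$. We also use the following observation.
\begin{itemize}
\item[$(*)$] If a non-increasing and a non-decreasing function on $(0,\infty)$ agree on a set that accumulates at $0$, then both are constant near $0$.
\end{itemize}

\begin{lemma}\label{l:slope}
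Suppose the configuration $(g{:}ab,\ i{:}b,\ j{:}a)$ is in case (II). Then $f(x)$ or $f(x)+x$ is constant near $0$.
\end{lemma}
\begin{proof}
Suppose $f(x)+x$ is not. Then the set $\Sigma$ of sensitive points of $T_j$ accumulates at $0$. Fix $g$ at $(ab,c)$ with $c\in\Sigma$. When $i$ has $b$, she is an ally of $j$ if $j$ has $a$, and a rival if $j$ has $b$ or $ab$. Lemma \ref{l:sens}(b) gives
\begin{equation}\label{e:lim}
\lim_{y\downarrow c}h_i(\ty{g}{ab}{c};\ty{j}{b}{y})=\lim_{y\downarrow c}h_i(\ty{g}{ab}{c};\ty{j}{ab}{y})=T_i(c,0)=f(c)+\text{const}.
\end{equation}
Let $T'_i,T'_j$ be the local functions of $(g{:}ab,\ i{:}a,\ j{:}b)$. By Lemma \ref{l:llg}, for at least one of them every small $c$ is a sensitive point.

If this holds for $T'_i$, the continuity claim of Lemma \ref{l:sens}(b) identifies the first limit in \eqref{e:lim} with $T'_i(c,c)$. Then $f$ is constant near $0$ by \eqref{e:mono} and $(*)$.

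If it fails for $T'_i$, then it holds for $T'_j$, and $T'_i(c,0)$ is constant near $0$. Lemma \ref{l:sens}(b), with $i$ having $a$, identifies the second limit in \eqref{e:lim} with $T'_i(c,0)$. Again $f$ is constant near $0$.
\end{proof}

The last tool concerns a system with two objects and with three or four agents. Single out $i$ and $g$. Suppose the remaining agents are quasilinear, have fixed families, and can all win together. Let $v$ be their vector of values and $|v|$ its sum. Assume that, for every $v$,
\[
F_i(v)=h_i(\ty{g}{ab}{c};v)\quad\text{is independent of } c>|v| .
\]
If $g$ has $ab$, she is a rival of $i$ with interval $(|v|,\infty)$, whatever $i$'s family. By Lemma \ref{l:con}(c), each of the resulting chains of $g$ is a vertical half-line. In particular, $F_g(v)=h_g(\ty{i}{ab}{c};v)$ is also independent of $c$. Say that $g$ is \emph{aligned at} $v$ if all these half-lines have abscissa $F_g(v)$. Define the same notion for $i$.

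\begin{lemma}\label{l:align}
If $v\le v'$, $F_i(v)<F_i(v')$ and $F_g(v)<F_g(v')$, then $i$ or $g$ is aligned at $v$.
\end{lemma}
\begin{proof}
Suppose neither is. Let $r\ne F_g(v)$ be the abscissa of one of $g$'s half-lines at $v$. Neither $(r,r+|v|)$ nor $(F_g(v'),F_g(v')+|v'|)$ is weakly northwest of $(F_g(v),F_g(v)+|v|)$. Apply (G3) twice and take the maximum of the two curves. This gives a curve for $g$ that passes above the first two points and below the third. It meets a chain of $g$ at $v$ and one at $v'$. By Lemma \ref{l:con}(b), $i$'s base is $F_i(v)$ at $v$ and $F_i(v')$ at $v'$. Choose $i$'s curve in the same way, and let both agents have $ab$.

At $v$ the thresholds of $i$ and $g$ are at least $|v|$. So both lose, and the remaining agents win. Raise the remaining agents' values to $v'$, one at a time. The agent whose value rises keeps winning, so $i$ and $g$ keep losing and all the remaining agents win. But at $v'$ the realized value of $i$ exceeds $|v'|$, which contradicts efficiency.
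\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a) for $n=3$ and $m\ge3$}

Take three objects, let $O=\{o_1,o_2,o_3\}$, and put $S_i=O\setminus\{o_i\}$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Define
\[
T^{ij}(c,v)=h_k(\ty{i}{S_i}{c};\ty{j}{S_j}{v})\qquad(v<c).
\]
This is a local function of the configuration $(i{:}S_i,\ j{:}S_j,\ k{:}o_j)$. Write $i\to j$ if $T^{ij}$ is not constant near the origin. There are two ways in which this can happen.
\begin{itemize}
\item $T^{ij}=f(c-v)$ with $f$ not constant near $0$. We then call $j$ \emph{active}. This does not depend on $i$. Indeed, with $j$ fixed, $i$ and $k$ are rivals, so $T^{ij}-T^{kj}$ is independent of $c$.
\item $T^{ij}=\chi(v)$ with $\chi$ not constant near $0$. We then call $(i,j)$ \emph{marked}.
\end{itemize}

\noindent\textsc{Step 1.} \emph{Either $i\to j$ or $i\to k$.} Put
\[
X(c,v)=h_j(\ty{i}{S_i}{c};\ty{k}{o_j}{v}),\qquad Y(c,v)=h_k(\ty{i}{S_i}{c};\ty{j}{o_k}{v}).
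\]
Fix $i$ at $(S_i,c)$. Agents $j$ and $k$ are allies when their bundles are $(S_j,o_j)$, $(o_k,o_j)$ or $(o_k,S_k)$. By Lemma \ref{l:con}(c), each of
\[
T^{ij}(c,v)-X(c,c-v),\qquad Y(c,v)-X(c,c-v),\qquad Y(c,v)-T^{ik}(c,c-v)
\]
equals $v$ plus a function of $c$. Hence both $X-T^{ik}$ and $T^{ij}(c,v)-T^{ik}(c,c-v)-v$ depend only on $c$. The second fact proves the claim.

\medskip\noindent\textsc{Step 2.} \emph{If $i\to k$, then $j$ is not active and $(j,i)$ is not marked.} Let $c$ be a sensitive point of $T^{ik}$, and hence of $X$. Fix $i$ at $(S_i,c)$. We apply Lemma \ref{l:sens}(b) twice to $j$'s base, as a function of $k$'s value, with $\tau=c$.

First let $k$ have $o_j$. The two agents are allies if $j$ has $S_j$, and rivals if $j$ has $O$. Equating the limits of $k$'s base gives $T^{ij}(c,0)=D(c,c)$. Here $D(c',c)=h_k(\ty{j}{O}{c'};\ty{i}{S_i}{c})$ is a local function of $(j{:}O,\ i{:}S_i,\ k{:}o_i)$.

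Next let $k$ have $S_k$. They are allies if $j$ has $o_k$, and rivals if $j$ has $S_j$. This gives $Y(c,0)=T^{ji}(c,c)$.

These identities hold on a set that accumulates at $0$. By \eqref{e:mono} and $(*)$, both $T^{ij}(c,0)$ and $T^{ji}(c,c)$ are constant near $0$. This proves the claim.

\medskip\noindent\textsc{Step 3.} \emph{If $(i,j)$ is marked, so is $(j,i)$.} Let $c$ be a sensitive point of $T^{ij}=\chi$, and fix $i$ at $(S_i,c)$. Agent $j$ with $S_j$ is an ally of $k$ if $k$ has $o_j$, and a rival if $k$ has $S_k$. The continuity claim of Lemma \ref{l:sens}(b) gives $\chi(c)=T^{ji}(c,c)$. Since $\chi$ takes distinct values at distinct sensitive points, $T^{ji}(c,c)$ is not constant near $0$. So $(j,i)$ is marked.

\medskip\noindent\textsc{Step 4.} By Steps 1--3, exactly one arrow leaves each agent. Suppose $j$ is active. Then $i\to j$ and $k\to j$, so by Step 2 neither $i$ nor $k$ is active. The arrow leaving $j$, say $j\to i$, therefore comes from a marked pair. By Step 3, $(i,j)$ is marked, which contradicts the activity of $j$.

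So no agent is active, and by Step 3 every arrow is reciprocated. The arrows then partition three agents into pairs, which is impossible. \qed

\subsection{Proof of Theorem \ref{t:main}(a) for $n\ge4$}\label{s:four}

Restrict the reports to the bundles $a,b,ab$. By Lemma \ref{l:red} we may assume that we have a system with four agents. For each of the $24$ orderings $(i,g,j,k)$ of the agents, define
\[
F[i;g,j,k](c,s,t)=h_i(\ty{g}{ab}{c};\ty{j}{a}{s};\ty{k}{b}{t})\qquad(c>s+t).
\]
Call such a function \emph{trivial} if it is constant on $\{s+t<c<\delta\}$ for some $\delta>0$. We show that at most $8$ of the functions are trivial, and also that at least $12$ are.

\medskip\noindent\textsc{Step 1.} Fix an ordering and $c>0$. For $s,t\in(0,c)$ put
\begin{align*}
Z_j(t)&=\lim_{c'\downarrow c}h_j(\ty{i}{ab}{c'};\ty{g}{ab}{c};\ty{k}{b}{t}),\\
Z_k(s)&=\lim_{c'\downarrow c}h_k(\ty{i}{ab}{c'};\ty{g}{ab}{c};\ty{j}{a}{s}).
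\end{align*}
The limits exist by Lemma \ref{l:con}(a), since $i$ is a rival with interval $(c,\infty)$. \emph{We claim that $Z_j$ and $Z_k$ are not both constant.}

With $i$ and $g$ fixed at $c'$ and $c$, agents $j$ (with $a$) and $k$ (with $b$) are allies, and their ties satisfy $s+t=c'$. Apply Lemma \ref{l:con}(c) and let $c'\downarrow c$, using the Lipschitz bound. It follows that $Z_j(t)-Z_k(c-t)-t$ is constant, which proves the claim.

\medskip\noindent\textsc{Step 2.} \emph{At most $8$ functions are trivial.} Suppose $F[j;g,i,k]$ is trivial. Take $c$ small, and fix $g$ at $(ab,c)$ and $k$ at $(b,t)$ with $t<c$. Agents $i$ (with $a$) and $j$ (with $b$) are allies, and $j$'s interval is $(t,c)$. Along the ties $j$'s base is a value of $F[j;g,i,k]$, so it is constant. By Lemma \ref{l:con}(c), $i$'s base has slope one in $j$'s value, so it is sensitive at $\tau=c$. If $i$ has $ab$ instead, the two agents are rivals. By Lemma \ref{l:sens}(b), $Z_j(t)$ equals the constant value of $F[j;g,i,k]$ for every $t<c$.

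Symmetrically, if $F[k;g,j,i]$ is trivial, then $Z_k$ is constant for small $c$. By Step 1, these two functions are not both trivial. Rotating $i,j,k$, we see that at most one of
\[
F[j;g,i,k],\qquad F[k;g,j,i],\qquad F[i;g,k,j]
\]
is trivial. The $24$ functions split into $8$ such triples.

\medskip\noindent\textsc{Step 3.} \emph{If $F=F[i;g,j,k]$ depends on $c$, then it is trivial.} Suppose $F$ depends on $c$ at some $(s_0,t_0)$. Fix $k$ at $(b,t_0)$, and apply Lemma \ref{l:llg} to the configuration $(g{:}ab,\ i{:}b,\ j{:}a)$ in the system of Lemma \ref{l:red}. This gives $F(c,s,t_0)=f(c-s-t_0)$ for all $s$, with $f$ non-constant. So $F$ depends on $c$ at $(s,t_0)$ for every $s$. Fixing $j$ at $(a,s)$ instead shows that $F(c,s,t)$ depends on $(c,t)$ only through $c-t$. Hence $F=f(c-s-t)$ everywhere.

By Lemma \ref{l:slope}, $f(x)$ or $f(x)+x$ is constant near $0$. In the first case $F$ is trivial. So suppose $f(x)=\kappa-x$ on $(0,\delta)$. By Lemma \ref{l:llg} there are functions $\lambda,\mu$ such that, for $0<x<\delta$,
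\begin{align*}
h_j(\ty{g}{ab}{c};\ty{i}{b}{t+x};\ty{k}{b}{t})&=\lambda(t)&&(t+x<c),\\
h_k(\ty{g}{ab}{c};\ty{i}{a}{s+x};\ty{j}{a}{s})&=\mu(s)&&(s+x<c).
\end{align*}

We show that $\lambda$ is constant. Take $t<t'<t+\delta$ and $c>t'+\delta$, and fix $g$ at $(ab,c)$. Give $j$ the bundle $a$ and any curve whose values $w(r)=\ph_j(r)-r$ lie in $(c-t-\delta,\,c-t')$. Let $k$ have $(b,t)$. When $i$ has $b$, she is an ally of $j$, and $j$'s curve meets her chain at $s=w(\lambda(t))$. By Lemma \ref{l:con}(b), $i$'s base is $\kappa-c+t+w(\lambda(t))$.

Now let $i$ have $a$. As long as $i$'s values exceed all those of $j$, the winner set is $\{g\}$ or $\{i,k\}$. So $i$'s threshold is $c-t$, and the second coordinate of her offer is $\kappa+w(\lambda(t))$. The same holds with $t'$ in place of $t$. Lemma \ref{l:comp}, applied to $i$ and $k$, gives $w(\lambda(t'))\le w(\lambda(t))$. If $\lambda(t')\ne\lambda(t)$, we could choose $j$'s curve so as to violate this. So $\lambda$ is constant, and symmetrically so is $\mu$.

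Finally, fix $g$ at $(ab,c)$ and $k$ at $(b,t)$, and let $j$ have $a$. The base of $i$ is sensitive in $j$'s value at $\tau=c-t$. The agents are allies if $i$ has $b$ and rivals if $i$ has $ab$. Lemma \ref{l:sens}(b) gives $Z_j(t)=\lambda(t)$, and symmetrically $Z_k(s)=\mu(s)$. This contradicts Step 1.

\medskip\noindent\textsc{Step 4.} \emph{One of $F_i=F[i;g,j,k]$ and $F_g=F[g;i,j,k]$ is trivial.} By Step 3 we may assume that both depend only on $v=(s,t)$, and that neither is constant. By Lemma \ref{l:con}(a) for allies, both are non-decreasing in $s$ and in $t$. So there is $v'$ such that $F_i(v)<F_i(v')$ and $F_g(v)<F_g(v')$ for all $v$ near the origin. By Lemma \ref{l:align}, at each such $v$ one of $i,g$ is aligned.

Suppose $g$ is aligned at both $(s,t)$ and $(s',t)$. At these points $F_g$ equals $h_g(\ty{j}{a}{\cdot};\ty{i}{b}{t+1};\ty{k}{b}{t})$. This function is non-increasing in $j$'s value, since $g$ and $j$ are rivals. As $F_g$ is non-decreasing, $F_g(s,t)=F_g(s',t)$. The same argument applies to two points with equal first coordinates, and to agent $i$.

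Take sequences $s_p\downarrow0$ and $t_q\downarrow0$. By a diagonal argument, pass to a subsequence of $(t_q)$ such that, for each $p$, one agent is aligned at $(s_p,t_q)$ for all large $q$. After passing to a subsequence of $(s_p)$, it is the same agent for all $p$, say $g$. By the previous paragraph, $F_g$ takes a single value at all these points. They come arbitrarily close to the origin and $F_g$ is monotone, so $F_g$ is trivial.

\medskip
The $24$ functions form $12$ pairs as in Step 4, so at least $12$ are trivial. This contradicts Step 2. \qed

\subsection{Proofs of Theorems \ref{t:main}(b) and \ref{t:32}(b)}

By Theorem \ref{t:main}(a), we may take $n=3$ and $M=ab$. Let $\cU$ be the family of all non-empty bundles. Consider an efficient DSIC mechanism. Put $(\cA,\cB)=(a,b)$ if the domain is $\Ds$, and $(\cA,\cB)=(\cU,\cU)$ if it is $\cD$. We use the configurations with global bundle $ab$ and local families $\cA,\cB$. There are six of them in the first case and three in the second. Write
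\[
T_i^g(c,y)=h_i(\ty{g}{ab}{c};\ty{j}{\cB}{y}),\qquad H_i(x,y)=h_i(\ty{g}{\cA}{x};\ty{j}{\cB}{y}).
\]

\begin{lemma}\label{l:price}
Let $v<v'$. Suppose $j$ has the family $\cB$ and a curve, with all values below $v$, that passes through
\begin{itemize}
\item her point at value $y$ as an ally of $i$, when $i$ has $\cA$ and $g$ has $(ab,v)$; and
\item her point at value $y'$ as a rival of $i$, when $i$ has $ab$ and $g$ has $(\cA,v')$.
\end{itemize}
Then $T^g_i(v,y)\le H_i(v',y')+y'+v'-v$.
\end{lemma}
\begin{proof}
Put $T=T_i^g(v,y)$, $H=H_i(v',y')$, $P=(T,T+v)$ and $P'=(H,H+v'+y')$. The claim follows if $P\preceq P'$. Otherwise, give $i$ the bundle $ab$ and, by (G3), a curve that passes below $P$ and above $P'$.

If $g$ reports $(ab,v)$, then $i$ has base $T$ and threshold at least $v$, so she loses. Agent $j$ also loses, because her values are below $v$. So $g$ wins. If $g$ reports $(\cA,v')$, then $i$ is offered $P'$ and wins, so $g$ loses. Hence $\theta_g(ab)\le v<v'\le\theta_g(\cA)$. This contradicts the last claim of Lemma \ref{l:menu}.
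\end{proof}

Call a local function \emph{rising} if it has the form $\chi(v)$ with $\chi$ unbounded above.

\begin{lemma}\label{l:rise}
In one of these configurations, neither local function is rising.
\end{lemma}
\begin{proof}
Label each local function by the local agent and family that appear among its arguments. For example, $T_i^g$ and $T_g^i$ are the two functions with label $(j,\cB)$. There are as many labels as configurations. By Lemma \ref{l:con}(c), the difference between two functions with the same label is independent of $c$.

Two functions with the same label cannot both be rising. Suppose $T^g_i$ and $T^i_g$ were. By Lemma \ref{l:align}, at every $y$ one of $i,g$ would be aligned. If $i$ is aligned at $y$, then $T_i^g(\cdot,y)=H_i(1,y)$. This fails for large $y$, because $H_i$ is non-increasing. The same holds for $g$, and the other labels are treated in the same way.

Now suppose that every configuration has a rising function. Then exactly one function is rising in each configuration and for each label. In particular, no local function depends on $c$. So every configuration is in case (I), with $\rho\in\{0,1\}$.

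Name the agents so that $T_i^g(c,y)=y+\text{const}$. In the configuration $(g{:}ab,\ i{:}\cA,\ j{:}\cB)$, the local function of $j$ is then a constant $\kappa$. The function $T^i_g$ is also constant. So in the configuration $(i{:}ab,\ g{:}\cA,\ j{:}\cB)$, the local function of $j$ is $x+\kappa'$, and $H_i$ is constant.

In Lemma \ref{l:price} take $y=v/2$, $y'=1$ and $v'=v+1$. The two points of $j$ are $(\kappa,\kappa+v/2)$ and $(\kappa'+v+1,\kappa'+v+2)$. For large $v$ the second is strictly northeast of the first, so (G2) supplies the required curve. The lemma then bounds $v/2$ by a constant, which is absurd.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{t:32}(b).} Every base is paid by some losing report. Under no subsidy all bases are therefore non-negative, and the function $f$ in case (II) or (III) is bounded below. So in each case of Lemma \ref{l:llg}, one local function is rising. This contradicts Lemma \ref{l:rise}. \qed

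\medskip\noindent\textsc{Proof of Theorem \ref{t:main}(b).} Take $\cA=\cB=\cU$. By Lemmas \ref{l:llg} and \ref{l:rise}, we may name the agents so that the configuration with global agent 1 has $T_2^1=f(c-y)$ and $T^1_3=f(x)+x$, where $f$ is non-constant and $f(x)+x$ is bounded. Here and below we omit additive constants.

Since $T_1^2-T_2^1$ is independent of $c$, the configuration with global agent 2 has the same form with the same $f$. Thus, for $\{i,j\}=\{1,2\}$,
\[
h_i(\ty{3}{\cU}{x};\ty{j}{\cU}{y})=f(y).
\]
The functions $T_3^1$ and $T_3^2$ are independent of $c$, and hence so are $T_1^3$ and $T_2^3$. So the configuration with global agent 3 is in case (I). By the symmetry between agents 1 and 2, we may assume that $T_2^3=\rho y$ with $\rho>0$.

Apply Lemma \ref{l:price} with $(g,i,j)=(3,2,1)$, with $j$ quasilinear of value $y=y'$, and with $v=y+1$ and $v'=y+2$. It gives $\rho y\le f(y)+y+\text{const}$ for all $y$. This contradicts the boundedness of $f(y)+y$. \qed

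\subsection{Proof of Theorem \ref{t:32}(a)}\label{s:exist}

In this section curves are arbitrary. In each row of Table \ref{tab}, the base is non-positive, no price is below the base, and the price of $ab$ is the highest. So an agent's best option in the menu is either nothing or her own bundle. If she always receives a best option, the mechanism is DSIC and IR. It remains to show that best options can be chosen so that the winner set is feasible and passes the test of Lemma \ref{l:eff}.

We use one bound repeatedly. If $\ph(r)\ge p$, a winner who pays $p$ has realized value at least $p-r$. Assume for now that the $e_i$ are distinct and that no comparison below is an equality. Five cases cover all profiles of bundles.

\medskip\noindent\textsc{Case 1.} \emph{All bundles contain $a$.} All bases are $0$, and each agent's price is the highest $e$ among the others. The agent with the highest $e$ wins. Her realized value is at least her price, and each loser's realized value is her own $e$.

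\medskip\noindent\textsc{Case 2.} \emph{Agents $i,j$ want $a$ and the third wants $b$.} The third agent wins. The offers of $i$ and $j$ are $(z_j,0)$ and $(z_i,0)$. If $z_i<z_j$, then $i$ wins with realized value $-z_i$, and $j$ loses with realized value $\ph_j(z_i)-z_i<-z_i$.

\medskip\noindent\textsc{Case 3.} \emph{Agents $i,k$ want $b$ and $j$ wants $a$.} Agent $j$ wins. The other two have the common base $z_j$. If $\ph_i(z_j)>\ph_k(z_j)$, then $k$ loses with realized value $\ph_k(z_j)-z_j$. Agent $i$ wins, pays $\ph_k(z_j)$, and has at least that realized value.

\medskip\noindent\textsc{Case 4.} \emph{Agents $g,j,k$ want $ab,a,b$ respectively.} Their offers are
\[
(z_j,e_k),\qquad(\min\{0,\pi_{gk}\},0),\qquad(0,\max\{0,\ph_g(z_j)\}).
\]
If $\ph_g(z_j)>e_k$, equivalently $\pi_{gk}<z_j$, then only $g$ wins. Her realized value is $e_k-\pi_{gk}$. That of $k$ is $e_k$, and that of $j$ is $\ph_j(\pi_{gk})-\pi_{gk}<-\pi_{gk}$.

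If $\ph_g(z_j)<e_k$, then $j$ and $k$ win and $g$ loses. The realized value of $g$ is $\ph_g(z_j)-z_j$. That of $j$ is $-z_j$, and that of $k$ is at least $\ph_g(z_j)$.

\medskip\noindent\textsc{Case 5.} \emph{All bundles contain $b$.} An agent facing $j,k$ with $e_j>e_k$ has the offer $(\pi_{jk},e_k)$ if $k$ wants $b$, and $(0,e_j)$ if $k$ wants $ab$. Let $e_1>e_2>e_3$. Agent 3 has base $0$ or $\pi_{12}<0$, and price at least $e_2$. So she loses, with realized value at most $e_3-\pi_{12}$.

If agent 3 wants $ab$, then agent 2 loses with realized value $e_2$, and agent 1 wins with realized value $e_2-\pi_{12}$.

If agent 3 wants $b$, the offers of agents 1 and 2 are $(\pi_{23},e_3)$ and $(\pi_{13},e_3)$. Let $\pi=\min\{\pi_{13},\pi_{23}\}$. The agent $i$ with $\pi_{i3}=\pi$ wins, with realized value $e_3-\pi$. The other loses and pays $\pi$, and her realized value is at most $e_3-\pi$. Finally, $\pi\le\pi_{13}<\pi_{12}$, so agent 3's realized value is also at most $e_3-\pi$.

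\medskip
In every case the winner set is feasible and efficient. For an arbitrary profile, replace each $\ph_i$ by $\ph_i+\varepsilon_i$. Each comparison above is strictly monotone in one of the $\varepsilon_i$, so arbitrarily small choices avoid all equalities. Let the $\varepsilon_i$ tend to $0$ along a sequence on which the winner set is fixed. The entries of the table and the realized values converge. So this winner set gives everyone a best option and is efficient at the original profile. \qed

\subsection{Proof of Theorem \ref{t:cl}}

For $n\ge3$, apply Theorem \ref{t:main}(b). Let $n=2$, and fix two objects $a,b$. Say that agent 1 is at level $2$ if she holds both, at level $1$ if she holds $a$ but not $b$, and at level $0$ otherwise. Define agent 2's level with $a$ and $b$ exchanged. We use preferences that depend only on level and payment and are strictly increasing in the level. Efficiency then forces the two levels to sum to $2$.

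Let agent 2 be quasilinear, with value $y>0$ for level 1 and $y+z$ for level 2, where $z>0$. By DSIC, agent 1 faces prices $p_0,p_1,p_2$ for the three levels, which depend only on $(y,z)$, and she receives a best level. Efficiency at her quasilinear reports gives $p_1-p_0=z$ and $p_2-p_1=y$.

Fix levels $\ell<\ell'$ and put $d=p_{\ell'}-p_\ell$. This is also what agent 2 loses when agent 1 moves from $\ell$ to $\ell'$. We claim that $p_\ell$ depends only on $d$.

Take two types of agent 2 with $d<d'$, and let $P,P'$ be the corresponding points $(p_\ell,p_{\ell'})$. Suppose $P\not\preceq P'$. By (G3), some curve $\ph$ passes below $P$ and above $P'$. Let agent 1 be indifferent between level $\ell$ at $t$ and level $\ell'$ at $\ph(t)$, for every $t$. Complete this to a classical preference as follows.
\begin{itemize}
\item If $(\ell,\ell')=(1,2)$, the step from level 0 to level 1 is worth a large constant.
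\item If $(\ell,\ell')=(0,1)$, the step from level 1 to level 2 is worth a small constant.
\item If $(\ell,\ell')=(0,2)$, the step from level 0 to level 1 is worth a small constant.
\end{itemize}
The remaining level is then not chosen against either type. So agent 1 gets $\ell$ against the first type and $\ell'$ against the second. Adding agent 2's two incentive constraints gives $d\ge d'$, a contradiction.

Hence $P\preceq P'$, and the two values of $p_\ell$ differ by at most $d'-d$. Comparing two types that have the same $d$ with a third whose $d$ is slightly larger proves the claim.

The pair $(1,2)$ shows that $p_1$ depends only on $y$. The pair $(0,1)$ shows that $p_0$, and hence $p_1$, depends only on $z$. So $p_1$ is constant and $p_0=p_1-z$. But the pair $(0,2)$ shows that $p_0$ depends only on $y+z$. This is a contradiction. \qed

\end{document}
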